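\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb R_+}
\newcommand{\N}{\mathbb N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}[1]{\mathbf 1\{#1\}}
\newcommand{\Ldrift}{\mathbf L(V,\varphi,\Psi)}

\begin{document}

\title[A short proof of the $\mathbf L$-drift criterion]
{Failure of the ergodic central limit theorem under
$\mathbf L$-drift conditions: a short proof}
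\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J05, 60F05; Secondary 60E10}
\keywords{Markov chains on general state spaces, central limit theorem,
$\mathbf L$-drift conditions, return times, characteristic functions}

\begin{abstract}
Bre\v{s}ar, Mijatovi\'c and Roberts showed that, for a Markov chain
satisfying $\mathbf L$-drift conditions, the divergence of an explicit
integral rules out the central limit theorem (CLT) for an ergodic average.
We give a short, self-contained proof of their theorem, based on the Markov
property, optional stopping and Fatou's lemma. It uses no split chain, no
characterisation of the CLT and no solution of the Poisson equation.

The main step stops an averaged characteristic function a fixed number of
steps after the chain returns to a small set, and then conditions on the
final state. The argument also dispenses with several hypotheses of the
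original theorem, including square integrability of the observable.
\end{abstract}

\maketitle

\section{Introduction}

The central limit theorem (CLT) for an ergodic average of a Markov chain can
break down when the chain makes long excursions into the tails of its
invariant law. The main theorem of Bre\v{s}ar, Mijatovi\'c and
Roberts~\cite[Thm~2.2]{BMR} turns this into an integral test, expressed
through a Lyapunov function, which they use to locate CLT thresholds for the
unadjusted Langevin algorithm and for Euler schemes with heavy-tailed noise.
This paper gives an elementary proof of that theorem.

\subsection{Excursions and the CLT}
The test rests on two facts. The first is that the $\mathbf L$-drift
conditions force the sum of the observable over an excursion from a small set
to have infinite second moment. The second is that such excursions are
incompatible with the CLT. The difficulty lies in the second fact, because
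successive excursions are dependent. In~\cite{BMR} it is handled by passing to
the Nummelin split chain, bounding the time spent in the small set during a
regeneration cycle, and invoking Chen's characterisation of the
CLT~\cite{Chen}.

\subsection{Main contribution}
We prove the second fact directly for the original chain
(Proposition~\ref{prop:CLT}). Write $\Sigma_k$ for the $k$-th partial sum of
the centred observable, and $u_n(x)$ for the average of
$\E_x[e^{i\Sigma_k/\sqrt n}]$ over $k<n$. The process
\[
Z_k=e^{i\Sigma_k/\sqrt n}\,u_n(X_k)
\]
is a martingale up to an error of $2/n$ per step. We stop it at the time
$\rho$ that comes $m$ steps after the first return to the small set, where $m$
is the order of the minorisation. Stationarity shows that
$\E_x|Z_\rho|-|\E_xZ_\rho|$ is $O(1/n)$ on average over $x$, while the CLT
keeps $u_n$ from tending to zero. Given $X_\rho$, the only random factor in
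$Z_\rho$ is $e^{i\Sigma_\rho/\sqrt n}$, so $\Sigma_\rho$ must have finite
conditional variance. The minorisation then removes the conditioning.

\subsection{Structure of the paper}
Section~\ref{sec:results} states the theorem and compares the proof with
earlier work. Section~\ref{sec:proofs} contains the proof, apart from two
short return-time estimates, which are established in
Section~\ref{sec:return}. No result from the cited papers is used.

\section{\texorpdfstring{$\mathbf L$}{L}-drift conditions and the ergodic CLT}
\label{sec:results}

\subsection{General assumptions and notation}
Throughout, $X=(X_n)_{n\in\N}$, with $\N=\{0,1,\ldots\}$, is a Markov chain on
a measurable space $\cX$, with transition kernel $P$, natural filtration
$(\cF_n)$ and an invariant probability measure $\pi$. Its law is $\P_x$ when
$X_0=x$ and $\P_\pi$ when $X_0\sim\pi$. All sets and functions are measurable.
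A set $D$ is \emph{small} if there are an integer $m\ge1$, a constant $\eps>0$
and a probability measure $\nu$ such that
\begin{equation}\label{eq:small}
P^m(x,\cdot)\ge\eps\nu(\cdot)\qquad\text{for all }x\in D.
\end{equation}
Given $V:\cX\to[1,\infty)$, put
$T^{(r)}\coloneqq\inf\{n\in\N:V(X_n)>r\}$ and
$S_{(r)}\coloneqq\inf\{n\in\N:V(X_n)<r\}$, with $\inf\emptyset=\infty$. The
following are the $\mathbf L$-drift conditions of~\cite{BMR}, without the
regularity requirements on $V$ and $\Psi$ that we do not need.

\begin{assumption*}[$\Ldrift$]
For each $x\in\cX$ we have $\P_x(\limsup_{n}V(X_n)=\infty)=1$, and the two
conditions below hold for some $\ell_0\ge1$.

\noindent\textbf{\textup{(i)}} The function $\varphi:(0,1]\to\RP$ is
continuous, $r\varphi(1/r)$ decreases strictly to $0$ on $[1,\infty)$, and
there is $b\in\RP$ with
\[
P(1/V)-1/V\le\varphi(1/V)+b\1{V\le\ell_0}.
\]

\noindent\textbf{\textup{(ii)}} The function $\Psi:[1,\infty)\to[1,\infty)$ is
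increasing, and to all $\ell>\ell_0$ and $\delta>0$ there corresponds
$C_{\ell,\delta}>0$ with
\[
\P_x(T^{(r)}<S_{(\ell)})\ge C_{\ell,\delta}/\Psi(r)
\qquad\text{whenever $r>\ell+\delta$ and $V(x)\ge\ell+\delta$.}
\]
\end{assumption*}

For a $\pi$-integrable $g:\cX\to\R$, let
$S_n(g)\coloneqq n^{-1}\sum_{k=0}^{n-1}g(X_k)$. We say that \emph{the CLT
holds for $S_n(g)$} if, for some $\sigma^2\in[0,\infty)$, the sequence
$\sqrt n\,(S_n(g)-\pi(g))$ converges in law to $N(0,\sigma^2)$ under every
$\P_x$.

\subsection{A necessary condition for the CLT}
Let $h:\RP\to\RP$ be continuous, positive and non-decreasing on a
neighbourhood of infinity. For $q\in(0,1)$, set
\[
G_h(r)\coloneqq q(1-q)\frac{h(r)}{r\varphi(1/r)},\qquad r\ge1.
\]
On that neighbourhood $G_h$ is continuous, strictly increasing and unbounded,
so its inverse $G_h^{-1}$ is defined near infinity.

\begin{thm}\label{thm:CLT}
Assume $\Ldrift$, and suppose that $\{V\le\ell\}$ is small for all large
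$\ell$. Let $h$ be as above, and let $g:\cX\to\R$ be $\pi$-integrable, bounded
below and such that
\begin{equation}\label{eq:tail}
g-\pi(g)\ge h\circ V\quad\text{on }\{V\ge\ell_1\},\qquad
\text{for some }\ell_1>0.
\end{equation}
If, for some $q\in(0,1)$,
\begin{equation}\label{eq:test}
\int^\infty\frac{\ud t}{\Psi\bigl(G_h^{-1}(\sqrt t)/(1-q)^2\bigr)}=\infty,
\end{equation}
then the CLT does not hold for $S_n(g)$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:CLT} contains~\cite[Thm~2.2]{BMR}. In that result the
sublevel sets of $V$ are compact, compact sets of positive $\pi$-measure are
small, and $g\in L^2(\pi)$ is locally bounded. Since $\pi(V\le\ell)\to1$, the
set $\{V\le\ell\}$ is then small for large $\ell$. Moreover, $g$ is bounded on
the compact set $\{V\le\ell_1\}$ and is at least $\pi(g)$ elsewhere,
by~\eqref{eq:tail}, so it is bounded below. We make no use of the standing
assumptions of~\cite{BMR} (irreducibility, aperiodicity, Harris recurrence and
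the Feller property), of the submultiplicativity of $\Psi$, or of the
condition $\pi(g^2)<\infty$.
\end{rem}

\subsection{Related literature and discussion}\leavevmode

\smallskip
\noindent\textbf{Regeneration.}
Chen~\cite[Thm~II.2.3]{Chen} characterised the CLT for ergodic chains by a
second-moment condition on a regeneration block of the split
chain~\cite{Num}; see also Bednorz, {\L}atuszy\'nski and
Lata{\l}a~\cite{BLL}. To apply this, \cite[Prop.~4.3]{BMR} splits the
$m$-skeleton, fills in the bridges between skeleton times, and shows that the
number of visits to the small set within a block is square integrable.
Proposition~\ref{prop:CLT} replaces both that reduction and Chen's theorem.

\smallskip
\noindent\textbf{Characteristic functions and the Poisson equation.}
The twisted kernel $e^{i\theta f}P$ goes back to Nagaev~\cite{Nag}. The work
closest to ours in method is that of Brown, Rosenthal and
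Zhou~\cite[Thm~2.1]{BRZ}. They show that, for an ergodic chain, the CLT is
equivalent to the existence of a solution of the Poisson equation with
square-integrable martingale differences. Their proof averages the
characteristic functions of the partial sums over a geometric time, bounds the
resulting functions using stationarity, and concludes by Fatou's lemma. Step~1
in the proof of Proposition~\ref{prop:CLT} is a Ces\`aro, $L^1$ version of
their device. To obtain a Poisson solution, they must show that these
functions converge after centring and rescaling, and for this they rely on
Neveu's potential theory of Harris chains~\cite{Nev}. Deriving
Theorem~\ref{thm:CLT} from their result would further require control of the
solution at the end of an excursion. Our stopping and conditioning argument
avoids both steps, since it eliminates the phase of $u_n$ and leaves only its
modulus. Conditioning a block on its endpoints was used by
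Peligrad~\cite{Pel}, for blocks of fixed length, to obtain sufficient
conditions for the CLT. Deducing a second moment from a characteristic
function by symmetrisation and Fatou's lemma is classical.

\smallskip
\noindent\textbf{Return times.}
Neither of our two lemmas is new. Lemma~\ref{lem:excursion} is a form
of~\cite[Prop.~4.1]{BMR}, and its proof condenses the supermartingale argument
for $1/V$ in~\cite{BM,BMR}; see~\cite{AIM} for earlier criteria for infinite
passage-time moments. Lemma~\ref{lem:Kac} is the easy half of Kac's
formula~\cite{Kac}, \cite[Ch.~10]{MT}, extended by $m$ steps.

\section{Proof of the main result}\label{sec:proofs}

For a set $D$, write $\tau\coloneqq\inf\{n\ge1:X_n\in D\}$ for the first
return time. We use optional stopping in the following form. If $(Y_k)$ is a
bounded, adapted, complex-valued process and $\rho$ is a stopping time with
$\E_x[\rho]<\infty$, then
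\begin{equation}\label{eq:Dynkin}
\E_x[Y_\rho]=\E_x[Y_0]
+\E_x\Bigl[\sum_{k<\rho}\E_x[Y_{k+1}-Y_k\mid\cF_k]\Bigr].
\end{equation}
This is Fubini's theorem applied to
$Y_\rho-Y_0=\sum_{k\in\N}\1{k<\rho}(Y_{k+1}-Y_k)$. The next two lemmas are
proved in Section~\ref{sec:return}.

\begin{lem}[Large excursions]\label{lem:excursion}
Assume $\Ldrift$ and~\eqref{eq:test}. Let $\ell>\ell_0$ be such that $h$ is
continuous, positive and non-decreasing on $[\ell,\infty)$, and let
$D=\{V\le\ell\}$. Then $H\coloneqq\sum_{k<\tau}h(V(X_k))$ satisfies
$\E_y[H^2]=\infty$ for every $y\notin D$.
\end{lem}

\begin{lem}[Occupation bound]\label{lem:Kac}
For every set $D$, every $m\in\N$ and every $w:\cX\to\RP$,
\[
\int_D\E_x\Bigl[\sum_{k<\tau+m}w(X_k)\Bigr]\pi(\ud x)\le(m+1)\,\pi(w).
\]
\end{lem}

The following proposition is the main step. It does not involve the drift
conditions.

\begin{prop}\label{prop:CLT}
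Let $D$ be a small set, and let $f:\cX\to\R$ be bounded below on $\cX$ and
non-negative on $D^c$. Put $\Sigma_n\coloneqq\sum_{k=0}^{n-1}f(X_k)$ and
$F\coloneqq\sum_{k=1}^{\tau-1}f(X_k)$. If $\Sigma_n/\sqrt n$ converges in law
to $N(0,\sigma^2)$ under every $\P_x$, then
\[
\E_x[F^2]<\infty\qquad\text{for $\pi$-almost every }x\in D.
\]
\end{prop}

\begin{proof}
Take $m,\eps,\nu$ as in~\eqref{eq:small} and set $\rho\coloneqq\tau+m$.

\smallskip
\noindent\underline{Step 1: averaged characteristic functions.}
For $n\ge1$ and $x\in\cX$, define
\[
u_n(x)\coloneqq\frac1n\sum_{k=0}^{n-1}\E_x\bigl[e^{i\Sigma_k/\sqrt n}\bigr]
=\int_0^1\E_x\bigl[e^{i\Sigma_{\lfloor ns\rfloor}/\sqrt n}\bigr]\,\ud s.
\]
Then $|u_n|\le1$. By the assumed convergence in law and dominated convergence,
$u_n(x)\to\int_0^1e^{-\sigma^2s/2}\,\ud s$. In particular, there is $c>0$ such
that
\begin{equation}\label{eq:nonzero}
\liminf_{n\to\infty}|u_n(x)|\ge c\qquad\text{for all }x\in\cX.
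\end{equation}
By the Markov property,
$e^{if(x)/\sqrt n}Pu_n(x)=n^{-1}\sum_{k=1}^{n}\E_x[e^{i\Sigma_k/\sqrt n}]$.
Subtracting $u_n(x)$ leaves two terms, so
\begin{equation}\label{eq:fixed}
\bigl|e^{if/\sqrt n}Pu_n-u_n\bigr|\le 2/n.
\end{equation}
Hence $|u_n|\le P|u_n|+2/n$. As $\pi$ is invariant, the function
\[
w_n\coloneqq n\bigl(P|u_n|-|u_n|\bigr)+2
\qquad\text{satisfies}\qquad w_n\ge0\quad\text{and}\quad\pi(w_n)=2.
\]
Put $W_n(x)\coloneqq\E_x[\sum_{k<\rho}w_n(X_k)]$. Lemma~\ref{lem:Kac}, applied
to $w\equiv1$ and to $w=w_n$, and Fatou's lemma show that $\pi$-almost every
$x\in D$ satisfies
\begin{equation}\label{eq:good}
\E_x[\rho]<\infty\qquad\text{and}\qquad\liminf_{n\to\infty}W_n(x)<\infty.
\end{equation}
Fix such an $x$ for the rest of the proof.

\smallskip
\noindent\underline{Step 2: stopping at $\rho$.}
For fixed $n$, let $Z_k\coloneqq e^{i\Sigma_k/\sqrt n}u_n(X_k)$. Since
$\Sigma_{k+1}=\Sigma_k+f(X_k)$ is $\cF_k$-measurable, \eqref{eq:fixed} and the
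definition of $w_n$ give
\[
\bigl|\E_x[Z_{k+1}-Z_k\mid\cF_k]\bigr|\le\frac2n,
\qquad
\E_x\bigl[|Z_{k+1}|-|Z_k|\bigm|\cF_k\bigr]=\frac{w_n(X_k)-2}{n}.
\]
Applying~\eqref{eq:Dynkin} to $Z$ and to $|Z|$, we get
\[
|\E_x[Z_\rho]|\ge|u_n(x)|-\frac{2\E_x[\rho]}n,
\qquad
\E_x|Z_\rho|=|u_n(x)|+\frac{W_n(x)-2\E_x[\rho]}n,
\]
and therefore
\begin{equation}\label{eq:defect}
\E_x|Z_\rho|-|\E_x[Z_\rho]|\le W_n(x)/n.
\end{equation}

\smallskip
\noindent\underline{Step 3: conditioning on $X_\rho$.}
Let $\mu_z$ be a regular conditional law, under $\P_x$, of the real random
variable $\Sigma_\rho$ given $X_\rho=z$, and put
$\chi_n\coloneqq\int e^{is/\sqrt n}\mu_{X_\rho}(\ud s)$. Then
$\E_x[Z_\rho]=\E_x[\chi_nu_n(X_\rho)]$, so~\eqref{eq:defect} implies
\[
\E_x\bigl[|u_n(X_\rho)|\,(1-|\chi_n|)\bigr]\le W_n(x)/n.
\]
Using $1-|\chi_n|^2\le2(1-|\chi_n|)$ and writing $|\chi_n|^2$ as a double
integral, we obtain
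\[
\E_x\left[|u_n(X_\rho)|\iint n\Bigl(1-\cos\frac{s-t}{\sqrt n}\Bigr)
\mu_{X_\rho}(\ud s)\,\mu_{X_\rho}(\ud t)\right]\le2W_n(x).
\]
Fatou's lemma, together with~\eqref{eq:nonzero} and~\eqref{eq:good}, now
yields
\[
\frac c2\,\E_x\left[\iint(s-t)^2\,\mu_{X_\rho}(\ud s)\,\mu_{X_\rho}(\ud t)\right]
\le2\liminf_{n\to\infty}W_n(x)<\infty.
\]
Whenever the double integral is finite, the inner integral is finite for some
$t$. Thus the conditional second moment $M(z)\coloneqq\int s^2\mu_z(\ud s)$
satisfies $M(X_\rho)<\infty$, $\P_x$-a.s.

\smallskip
\noindent\underline{Step 4: removing the conditioning.}
Since $X_\tau\in D$, the strong Markov property and~\eqref{eq:small} give
\begin{equation}\label{eq:forget}
\P_x(X_\rho\in\cdot\mid\cF_\tau)=P^m(X_\tau,\cdot)\ge\eps\nu(\cdot).
\end{equation}
Hence $M<\infty$ holds $\nu$-a.e., and we may choose $L<\infty$ such that
$B\coloneqq\{M\le L\}$ has $\nu(B)>0$. Pick $\beta\ge0$ with $f\ge-\beta$. The
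sum $\Sigma_\rho$ consists of $F$ and $m+1$ further terms, so
$0\le F\le\Sigma_\rho+(m+1)\beta$. As $F$ is $\cF_\tau$-measurable,
\eqref{eq:forget} gives
\[
\eps\nu(B)\,\E_x[F^2]\le\E_x\bigl[F^2\1{X_\rho\in B}\bigr]
\le2\E_x\bigl[M(X_\rho)\1{X_\rho\in B}\bigr]+2(m+1)^2\beta^2.
\]
The last expectation is at most $L$, so $\E_x[F^2]<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Choose $\ell>\max\{\ell_0,\ell_1\}$ so large that Lemma~\ref{lem:excursion}
applies and $D\coloneqq\{V\le\ell\}$ is small with $\pi(D)>0$. The function
$f\coloneqq g-\pi(g)$ is bounded below, and $f\ge h\circ V\ge0$ on $D^c$.
Suppose that the CLT holds. By the Markov property at time $1$ and
Proposition~\ref{prop:CLT},
\[
\int_{D^c}\E_y[H^2]\,P(x,\ud y)\le\E_x[F^2]<\infty
\qquad\text{for $\pi$-almost every }x\in D.
\]
By Lemma~\ref{lem:excursion} the integrand is infinite, so $P(x,D^c)=0$ for
$\pi$-almost every $x\in D$. Stationarity gives
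$\P_\pi(X_k\in D,\,X_{k+1}\notin D)=0$ for all $k$, and thus
\[
\P_\pi(X_k\in D\text{ for all }k\in\N)=\pi(D)>0.
\]
This contradicts the assumption that $\limsup_nV(X_n)=\infty$ almost surely.
\end{proof}

\begin{rem}
The CLT enters the proof only through~\eqref{eq:nonzero}. If
$P^j(x,\cdot)\to\pi$ in total variation for every $x$, as is assumed
in~\cite{BMR}, then tightness of $\Sigma_n/\sqrt n$ under $\P_\pi$ is enough.
Indeed, after multiplying $f$ by a small positive constant, tightness gives
$\operatorname{Re}\pi(u_n)\ge1/2$ for all $n$. By~\eqref{eq:fixed},
$Pu_n-u_n\to0$ pointwise and boundedly, so $P^ju_n-u_n\to0$ pointwise for each
$j$. Hence
$\limsup_n|u_n(x)-\pi(u_n)|\le\|P^j(x,\cdot)-\pi\|_{\mathrm{TV}}$ for every
$j$, and~\eqref{eq:nonzero} holds with $c=1/2$. For such chains, the
hypotheses of Theorem~\ref{thm:CLT} therefore exclude even tightness of
$\sqrt n\,(S_n(g)-\pi(g))$ under $\P_\pi$. This agrees with the equivalence
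between tightness and the CLT in~\cite{Chen,BRZ}.
\end{rem}

\section{Estimates for return times}\label{sec:return}

\begin{proof}[Proof of Lemma~\ref{lem:excursion}]
Fix $y\notin D$ and $r\ge V(y)$, let $q$ be as in~\eqref{eq:test}, and set
\[
R\coloneqq\frac r{(1-q)^2},\qquad
N\coloneqq\left\lfloor\frac{q(1-q)}{r\varphi(1/r)}\right\rfloor .
\]
The function $\varphi$ is increasing, because $s\varphi(1/s)$ is decreasing.
Condition~(i) therefore gives $P(1/V)-1/V\le\varphi(1/r)$ on $\{V\ge r\}$. If
$V(z)>R$, then~\eqref{eq:Dynkin}, applied to $1/V(X)$ at time
$S_{(r)}\wedge N$, yields
\[
\frac{\P_z(S_{(r)}\le N)}{r}\le\E_z\bigl[1/V(X_{S_{(r)}\wedge N})\bigr]
\le\frac1R+N\varphi(1/r)\le\frac{(1-q)^2+q(1-q)}r=\frac{1-q}{r}.
\]
So, once above level $R$, the chain spends $N+1$ consecutive times in
$\{V\ge r\}\subset D^c$ with probability at least $q$. If such a stretch begins
before $\tau$, then $H\ge(N+1)h(r)>G_h(r)$.

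Put $\delta\coloneqq(V(y)-\ell)/2$ and $C\coloneqq C_{\ell+\delta,\delta}$.
Since $S_{(\ell+\delta)}\le\tau$, condition~(ii) gives
$\P_y(T^{(R)}<\tau)\ge C/\Psi(R)$. By the strong Markov property at $T^{(R)}$,
\[
\P_y\bigl(H>G_h(r)\bigr)\ge\frac{qC}{\Psi(r/(1-q)^2)}
\qquad\text{for all }r\ge V(y).
\]
Taking $r=G_h^{-1}(\sqrt t)$ for large $t$ and using~\eqref{eq:test}, we get
$\E_y[H^2]=\int_0^\infty\P_y(H>\sqrt t)\,\ud t=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Kac}]
For $0\le k\le n$, let $E_k$ be the event that the last visit to $D$ among the
times $0,\ldots,n$ occurs at time $n-k$. These events are disjoint, so
stationarity gives
\[
\pi(w)\ge\sum_{k=0}^n\E_\pi\bigl[w(X_n)\mathbf 1_{E_k}\bigr]
=\sum_{k=0}^n\int_D\E_x\bigl[w(X_k)\1{k<\tau}\bigr]\pi(\ud x).
\]
Letting $n\to\infty$ proves the case $m=0$. For general $m$, since
$\{k<\tau\}\in\cF_k$, the Markov property gives
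\[
\E_x\Bigl[\sum_{k<\tau+m}w(X_k)\Bigr]
=\sum_{k<m}P^kw(x)+\E_x\Bigl[\sum_{k<\tau}P^mw(X_k)\Bigr].
\]
Integrate over $D$ with respect to $\pi$. The first term contributes at most
$m\pi(w)$. By the case $m=0$, the second contributes at most
$\pi(P^mw)=\pi(w)$.
\end{proof}

\end{document}
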